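\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\d{\displaystyle}
\def\e{{\varepsilon}}
\def\p{\partial}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\one{{\bf 1}}
\newenvironment{pf}[1][Proof.]{\par\noindent{\bf #1}\ }{\hfill$\Box$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\title{Global existence at the Strauss exponent for wave equations
without derivative loss\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We study two integral equations which come from $u_{tt}-\Delta u=F(u)$
in $n\ge4$ space dimensions when the derivatives of $F(u)$ are removed from Duhamel's term.
At the Strauss exponent $p$, Takamura and Wakasa proved that solutions of size $\e$
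exist up to the time $\exp(c\e^{-p(p-1)})$, and stated that this bound is optimal.
We show that it is optimal for neither equation.
Small solutions with compactly supported data are global, with one exception.
The exception is the second equation in four dimensions with a nonzero initial position.
Its lifespan $T(\e)$ is finite, and we determine the limit of $\e^4\log T(\e)$.
Below the Strauss exponent we obtain the sharp order of the lifespan for all nontrivial data.
\end{abstract}

\section{Introduction}

Consider the initial value problem
\begin{equation}
\label{general}
\left\{
\begin{array}{l}
u_{tt}-\Delta u=H(u,Du,D_xDu)\quad\mbox{in}\ \R^4\times[0,\infty),\\
u(x,0)=\e f(x),\ u_t(x,0)=\e g(x),
\end{array}
\right.
\end{equation}
where $H$ is smooth and vanishes to the second order at the origin,
$f$ and $g$ are smooth and compactly supported, and $\e>0$ is small.
By Li and Zhou \cite{LZ95}, a classical solution exists at least up to the time $\exp(c\e^{-2})$.
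Takamura and Wakasa \cite{TW11} showed that this cannot be improved for $H=u^2$.
A summary of the general theory in all dimensions is given in Section 1 of \cite{TW14}.

In order to find out which perturbations of $u^2$ restore global existence,
Takamura and Wakasa \cite{TW14} studied the equation
\begin{equation}
\label{four0}
\begin{array}{ll}
u_{tt}-\Delta u=u^2
&\d-\frac{1}{\pi^2}\int_0^td\tau\int_{|\xi|\le1}
\frac{(uu_t)(x+(t-\tau)\xi,\tau)}{\sqrt{1-|\xi|^2}}d\xi\\[12pt]
&\d-\frac{\e^2}{2\pi^2}\int_{|\xi|\le1}\frac{f(x+t\xi)^2}{\sqrt{1-|\xi|^2}}d\xi
\end{array}
\end{equation}
with the same initial condition, and also its variant
\begin{equation}
\label{four1}
u_{tt}-\Delta u=u^2-\frac{1}{\pi^2}\int_0^td\tau\int_{|\xi|\le1}
\frac{(uu_t)(x+(t-\tau)\xi,\tau)}{\sqrt{1-|\xi|^2}}d\xi.
\end{equation}
These are the four-dimensional cases of integral equations which go back to
Agemi, Kubota and Takamura \cite{AKT94}.
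Theorem 2.1 of \cite{TW14} bounds both lifespans from below by $\exp(c\e^{-2})$,
and Theorem 2.2 of \cite{TW14} asserts an upper bound of the same form for special data.
In the sequel \cite{TW16}, global existence is proved for a different equation,
whose linear part decays faster so that the quadratic term is supercritical.
There (\ref{four0}) serves as the contrasting example of blow-up.

In this paper we prove that
\begin{itemize}
\item (\ref{four0}) has a global classical solution for all data and all small $\e$;
\item the lifespan $T(\e)$ of (\ref{four1}) is infinite for small $\e$ if $f\equiv0$,
while for $f\not\equiv0$
\[
\lim_{\e\to+0}\e^4\log T(\e)=32\pi^4\Lambda\,\|f\|_{L^2(\R^4)}^{-4}
\]
with a universal constant $\Lambda\in(0,\infty)$.
\end{itemize}
For $n\ge5$, both of the corresponding equations have global small solutions at the Strauss exponent.
In particular, the critical part of Theorem 2.2 of \cite{TW14} is false.
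The gap in its proof is located in Remark \ref{rem:gap}.

The reason for global existence is geometric.
Once the derivatives are removed, Duhamel's term is an average of integrals along rays.
For $n\ge4$, only a small proportion of these rays is nearly tangent to an outgoing light cone.
Hence the nonlinear part of the solution does not concentrate at the cone,
and the logarithm which causes the critical blow-up for the wave equation does not appear.

The main theorems are stated in Section 2.
Section 3 collects facts on local solutions and on the linear part.
Section 4 contains the {\it a priori} estimate, from which global existence follows in Section 5.
The constant $\Lambda$ is studied in Section 6.
The lower and upper bounds for (\ref{four1}) are proved in Sections 7 and 8,
and Section 9 treats nonlinear terms which are larger than the critical power.

\section{Integral equations and main theorems}

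The Strauss exponent $p_0(n)$ is the positive root of
\[
\gamma(p,n)=2+(n+1)p-(n-1)p^2=0.
\]
One has $p_0(4)=2$ and $p_0(n)<2$ for $n\ge5$.
For $u_{tt}-\Delta u=|u|^p$ this number separates blow-up from global existence of small solutions;
see John \cite{J79} for $n=3$, and Sideris \cite{Si84} and
Georgiev, Lindblad and Sogge \cite{GLS97} for $n\ge4$.
The value $p=p_0(n)$ itself belongs to the blow-up range
by Schaeffer \cite{Sc85}, Yordanov and Zhang \cite{YZ06} and Zhou \cite{Z07}.

Let $n\ge4$, and write $n=2m$ or $n=2m+1$, so that $m\ge2$.
Let $\mu$ be the image of the normalized surface measure of the unit sphere of $\R^{2m+1}$
under the orthogonal projection onto $\R^n$.
For odd $n$ it is the normalized surface measure itself.
For even $n$ it is a multiple of $(1-|\xi|^2)^{-1/2}d\xi$ on the unit ball,
and the multiple is $3/(4\pi^2)$ when $n=4$. Set
\[
M(\phi|x,t)=\int\phi(x+t\xi)d\mu(\xi)
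\]
and
\begin{equation}
\label{L}
L(\Psi)(x,t)=\frac{1}{2m-1}\int d\mu(\xi)\int_0^t\rho\,\Psi(x+\rho\xi,t-\rho)d\rho.
\end{equation}
Throughout the paper we assume that $F\in C^1(\R)$, $F(0)=0$, and
\begin{equation}
\label{data}
\left\{
\begin{array}{l}
f\in C_0^{m+3}(\R^n),\ g\in C_0^{m+2}(\R^n),\ (f,g)\not\equiv(0,0),\\
\mbox{$f$ and $g$ are supported in $\{|x|\le k\}$, where $k\ge1$.}
\end{array}
\right.
\end{equation}
We write $\Box=\p_t^2-\Delta$ and $a_m=2(m-1)/(2m-1)$.
Let $u^0$ be the solution of $\Box u^0=0$ with the data $(f,g)$,
and let $v_1$ be the solution of $\Box v_1=a_mM(F(\e f)|x,t)$ with zero data.
The two equations of \cite{TW14} are
\begin{eqnarray}
\label{IE0}
u&=&\e u^0+L(F(u)),\\
\label{IE1}
u&=&\e u^0+v_1+L(F(u)).
\end{eqnarray}
They coincide when $f\equiv0$. Whenever (\ref{IE1}) is considered, we assume that
\begin{equation}
\label{H}
F(\e f)\in C^m(\R^n)\quad\mbox{and}\quad\|F(\e f)\|_{C^m}=o(\e)\quad\mbox{as}\ \e\to+0.
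\end{equation}
This holds if $F\in C^m(\R)$ and $F'(0)=0$, which covers the hypothesis of \cite{TW14}.
It also holds if $F(s)=|s|^p$ with $p>1$ and $|f|^p\in C^m(\R^n)$.

Darboux's equation $M_{tt}+2mt^{-1}M_t=\Delta M$ gives $\Box(tM)=-2(m-1)M_t$.
Hence an integration by parts shows, for $\Psi\in C^2$, that
\begin{equation}
\label{boxL}
\Box L(\Psi)=\Psi-a_m\int_0^tM(\Psi_t(\cdot,\tau)|x,t-\tau)d\tau-a_mM(\Psi(\cdot,0)|x,t).
\end{equation}
Thus (\ref{IE0}) and (\ref{IE1}) lead to (\ref{four0}) and (\ref{four1})
when $n=4$ and $F(s)=s^2$.

We denote by $T_0(\e)$, respectively $T_1(\e)$, the supremum of all $T$ such that
(\ref{IE0}), respectively (\ref{IE1}), has a continuous solution on $\R^n\times[0,T]$.
By Lemma \ref{lem:local} below, such a solution is unique and of class $C^1$,
and it is of class $C^2$ if $F$ is.
So these are the lifespans of \cite{TW14},
and in the quadratic case in four dimensions they are the lifespans of
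classical solutions of (\ref{four0}) and (\ref{four1}).

Our first theorem replaces the lower bound $\exp(c\e^{-p(p-1)})$ of \cite{TW14} by infinity.
It also extends the global existence theorem of \cite{AKT94}, which requires $p>p_0(n)$,
to the endpoint.

\begin{thm}
\label{thm:global}
Let $n\ge4$ and $p=p_0(n)$. Assume {\rm(\ref{data})} and $F(s)=O(|s|^p)$ as $s\to0$.
Then there are $\e_0,C>0$ such that, for $0<\e\le\e_0$, we have $T_0(\e)=\infty$ and
\begin{equation}
\label{decay}
|u(x,t)-\e u^0(x,t)|\le C\e^p(t+k)^{-2/(p-1)}.
\end{equation}
If $n\ge5$ and {\rm(\ref{H})} holds, the same is true for $T_1(\e)$,
with $\e u^0+v_1$ in place of $\e u^0$.
\end{thm}

There remains (\ref{IE1}) with $n=4$ and $f\not\equiv0$.
On the closed unit ball $B$ of $\R^4$, define for $x\ne z$
\begin{equation}
\label{E}
E(x,z)=\frac{1}{4\pi^2}\int_{\{\eta>0\,:\,|\eta(z-x)-x|<1\}}
\frac{(1+\eta)\,d\eta}{\sqrt{1-|\eta(z-x)-x|^2}},
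\end{equation}
and set
\[
K(h)(x)=\int_BE(x,z)h(z)dz,\qquad\Phi(x)=\int_{|z|=1}E(x,z)dS_z.
\]
Let $\Lambda$ be the supremum of all $\lambda\ge0$ for which
\begin{equation}
\label{limit}
w=\lambda\Phi+K(w^2)\quad\mbox{in}\ B
\end{equation}
has a bounded nonnegative solution.

\begin{thm}
\label{thm:four}
We have $0<\Lambda<\infty$.
Let $n=4$ and $F(s)=As^2$ with $A\ne0$. Assume {\rm(\ref{data})} and $f\not\equiv0$. Then
\[
\lim_{\e\to+0}\e^4\log T_1(\e)=\frac{32\pi^4\Lambda}{A^4\|f\|_{L^2(\R^4)}^4}.
\]
\end{thm}

The last theorem shows that the condition on $F$ in Theorem \ref{thm:global} is sharp.
No sign or symmetry of the data is needed.

\begin{thm}
\label{thm:blowup}
Let $n\ge4$ and $1<p\le p_0(n)$. Assume {\rm(\ref{data})} and
$F(s)\ge A|s|^p$ on $\R$ with $A>0$.
Let $T(\e)$ be $T_0(\e)$, or $T_1(\e)$ under {\rm(\ref{H})}.
Then the following hold for all small $\e>0$.
\begin{itemize}
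\item[{\rm(i)}] If $p<p_0(n)$, then $T(\e)\le C\e^{-2p(p-1)/\gamma(p,n)}$
with $C$ independent of $\e$.
\item[{\rm(ii)}] If $p=p_0(n)$ and $F(s)/|s|^p\to\infty$ as $s\to0$, then $T(\e)<\infty$.
\end{itemize}
\end{thm}

The lower bound matching (i) is due to \cite{TW14}, and it is recovered in Section 5.
For $F(s)=|s|^p$, all nontrivial data and small $\e$, the outcome is the following table.
Here $\sim$ means a two-sided bound up to constants, (\ref{H}) is assumed for $T_1$,
and $c_f=32\pi^4\Lambda\|f\|_{L^2}^{-4}$.
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
& $1<p<p_0(n)$ & $p=p_0(n)$ & $p>p_0(n)$\\
\hline\hline
$T_0$, $n\ge4$ & $\sim\e^{-2p(p-1)/\gamma(p,n)}$ & $\infty$ & $\infty$\\
\hline
$T_1$, $n\ge5$ & $\sim\e^{-2p(p-1)/\gamma(p,n)}$ & $\infty$ & $\infty$\\
\hline
$T_1$, $n=4$, $f\not\equiv0$ & $\sim\e^{-2p(p-1)/\gamma(p,n)}$
& $\exp\{(c_f+o(1))\e^{-4}\}$ & $\infty$\\
\hline
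\end{tabular}
\end{center}
We do not determine the leading constant in the subcritical column,
and we do not have a closed formula for $\Lambda$.

\begin{rem}
\label{rem:gap}
{\rm
Theorem 2.2 of \cite{TW14} asserts a finite lifespan for $F(s)=|s|^{p_0(n)}$, $f\equiv0$
and a class of radial $g$ which contains smooth functions.
This is incompatible with Theorem \ref{thm:global}.
The gap lies in the comparison Lemmas 7.4 and 9.4 there (we use the numbering of the arXiv version).
The comparison function of Lemma 7.4 is required to depend on $t-|x|$ only.
But on $t-|x|=2k$ its defining equation says that it is a positive multiple of $|x|^{-(3n-7)/2}$,
so no such function exists.
The same happens in Lemma 9.4 with $t-3|x|/2$ in place of $t-|x|$.
The subcritical upper bound of \cite{TW14} was derived from the same lemmas,
and Theorem \ref{thm:blowup} shows that it is nevertheless true.
The lower bounds of \cite{TW14}, and the results of \cite{TW11} on the wave equation itself,
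are not affected.
}
\end{rem}

\section{Local solutions and the linear part}

We write both equations as
\begin{equation}
\label{U}
u=v+U,\qquad U=L(F(v+U)),
\end{equation}
where $v=v_0:=\e u^0$ for (\ref{IE0}) and $v=v_0+v_1$ for (\ref{IE1}).
The Picard iterates are $U_0=0$ and $U_{j+1}=L(F(v+U_j))$.
The letters $c$ and $C$ denote positive constants independent of $\e$ and of the space-time point,
and $\one_S$ is the characteristic function of a set $S$. We put
\[
d=n-1\quad\mbox{for odd}\ n,\qquad d=n-\frac12\quad\mbox{for even}\ n.
\]
Then $d-m=(n-1)/2$, and every ball of radius $\delta$ has $\mu$-measure at most $C\delta^d$.

Let $\theta=t\p_t$. The classical formula for the free solution reads
\begin{equation}
\label{u0}
u^0=\prod_{l=1}^m\Big(1+\frac{\theta}{2l-1}\Big)M(f)
+t\prod_{l=2}^m\Big(1+\frac{\theta}{2l-1}\Big)M(g).
\end{equation}
There is a similar formula for $v_1$.

\begin{lem}
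\label{lem:v1}
We have $v_1=t^2Q(\theta)M(F(\e f))$, where $Q$ is a polynomial of degree $m-2$.
For $m=2$, $Q=1/3$.
\end{lem}
\begin{pf}
Let
\[
P(\theta)=\prod_{l=1}^{m-1}\Big(1+\frac{\theta}{2l-1}\Big),\qquad
Q(\theta)=\frac{P(\theta+2)-1}{(2m-1)(\theta+2)}.
\]
Darboux's equation is $t^2\Delta M=\theta(\theta+2m-1)M$. Hence
\[
\Box\{t^2Q(\theta)M\}
=\{(\theta+1)(\theta+2)Q(\theta)-\theta(\theta+2m-1)Q(\theta-2)\}M.
\]
Since $(\theta+1)P(\theta+2)=(\theta+2m-1)P(\theta)$, the polynomial in braces equals $a_m$.
Moreover $t^2Q(\theta)M$ has zero data.
\end{pf}

In particular, $v$ is of class $C^2$ and vanishes for $|x|>t+k$.

\begin{lem}
\label{lem:local}
{\rm(i)} A continuous solution of {\rm(\ref{U})} on $\R^n\times[0,T]$ is unique
and vanishes for $|x|>t+k$. It is of class $C^1$, and of class $C^2$ if $F\in C^2$.\\
{\rm(ii)} If the Picard iterates are uniformly bounded on $\R^n\times[0,T]$,
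they converge uniformly to a continuous solution.\\
{\rm(iii)} Let $n=4$ and $F(s)=s^2$. The $C^2$ solutions of {\rm(\ref{four0})} and
{\rm(\ref{four1})} with the data $(\e f,\e g)$ are exactly the continuous solutions of
{\rm(\ref{IE0})} and {\rm(\ref{IE1})}, respectively.
\end{lem}
\begin{pf}
The value $L(\Psi)(x,t)$ depends only on $\Psi$ in the backward light cone of $(x,t)$.
It is bounded by $T$ times the time integral of the supremum of $|\Psi|$
over the sections of this cone.
Since $F$ is locally Lipschitz and $F(0)=0$,
Gronwall's inequality gives the uniqueness and the support property.
Under the hypothesis of (ii), the same bound gives $|U_{j+1}-U_j|\le C^{j+1}/j!$.

A spatial difference quotient $D_hu$ satisfies $D_hu=D_hv+L(q_hD_hu)$,
where $q_h\to F'(u)$ uniformly as $h\to0$.
By Gronwall's inequality, $D_hu$ converges uniformly to the solution $y$ of
$y=\p_{x_i}v+L(F'(u)y)$. If $F\in C^2$, this argument can be repeated once.
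Time derivatives are obtained by differentiating
\[
(2m-1)U=\int_0^t(t-\tau)M(F(u(\cdot,\tau))|x,t-\tau)d\tau.
\]

One direction of (iii) follows from (i) and (\ref{boxL}).
Conversely, let $u$ be a $C^2$ solution of the differential equation, and put $\wt u=v+L(u^2)$.
Then $\wt u$ is of class $C^2$ and has the same data as $u$, and $\Box\wt u=\Box u$ by (\ref{boxL}).
Hence $\wt u=u$.
\end{pf}

Part (iii) also settles, for (\ref{four0}), the uniqueness question in Remark 2.1 of \cite{TW14}.

\medskip
\noindent{\bf Convention.}
From now on we translate the time by $k$, so that the data are given at $t=k$,
and we extend $u$, $v$ and $U$ by zero to $0<t<k$.
Then (\ref{L}) and (\ref{U}) keep their form, and all the functions are supported in
\[
\Gamma=\{(x,t):\ |x|\le t\}.
\]
We write $\sigma=t-|x|$. A function of $t$ and $\sigma$ inside $L$
is understood to be zero outside $\Gamma$.
\medskip

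The next estimates are essentially those of \cite{AKT94}.
We include the proof because we need the dependence on the data.

\begin{lem}
\label{lem:decay}
In $\Gamma$ we have
\begin{eqnarray}
\label{u0decay}
|u^0|&\le&C(\|f\|_{C^m}+\|g\|_{C^{m-1}})\,t^{-(n-1)/2}(1+\sigma)^{-3/2},\\
\label{v1decay}
|v_1|&\le&C\|F(\e f)\|_{C^{m-2}}\,t^{-(n-1)/2}(1+\sigma)^{-b},
\end{eqnarray}
where $b=3/2$ for $n\ge5$, $b=1/2$ for $n=4$, and $C$ depends only on $n$ and $k$.
\end{lem}
\begin{pf}
We argue in the original time variable, and we may assume $t\ge2k$.
Let $\phi\in C^j$ be supported in $\{|x|\le k\}$, and let $0\le i\le j$.
Differentiating $\phi(x+t\xi)$ we get
\[
|\theta^iM(\phi)|\le C\|\phi\|_{C^j}t^j\mu(\{|x+t\xi|\le k\})\le C\|\phi\|_{C^j}t^{j-d}.
\]
We use this for $t-|x|\le2k$.
For $t-|x|\ge2k$, $M(\phi)$ vanishes if $n$ is odd. If $n$ is even, we differentiate the kernel in
\[
M(\phi|x,t)=ct^{1-n}\int(t^2-|x-y|^2)^{-1/2}\phi(y)dy
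\]
and obtain $|\theta^iM(\phi)|\le C\|\phi\|_{C^0}t^{j-d}(t-|x|)^{-1/2-j}$.
Now apply these bounds with $j=m$ and $j=m-1$ in (\ref{u0}),
and with $j=m-2$ in Lemma \ref{lem:v1}.
\end{pf}

\begin{lem}
\label{lem:positive}
There are a unit vector $\omega_0$ and constants $t_0,c>0$, $\sigma_0>\delta_0>0$ such that
$u^0\ge ct^{-(n-1)/2}$ in
\[
S=\{(x,t):\ t\ge t_0,\ |\sigma-\sigma_0|\le\delta_0,\ |x/|x|-\omega_0|\le\delta_0\}.
\]
\end{lem}
\begin{pf}
We use the original time variable again.
Let $\wh\phi(s,\omega)$ be the integral of $\phi$ over the hyperplane $y\cdot\omega=-s$,
and put $\varrho=\p_s\wh f+\wh g$. Set
\[
G=\p_s^{m-2}\varrho\quad\mbox{for odd}\ n,\qquad
G=s_+^{-1/2}*\p_s^{m-2}\varrho\quad\mbox{for even}\ n,
\]
where the convolution is taken in $s$.
The formula for the Friedlander radiation field (see H\"ormander \cite[Section 6.2]{Ho97}) states that
\[
t^{(n-1)/2}u^0((t-s)\omega,t)\to c_n\p_sG(s,\omega)\quad\mbox{as}\ t\to\infty
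\]
with $c_n>0$, uniformly for $|\omega|=1$ and bounded $s$.
It extends from smooth data to our data by approximation in $C^m\times C^{m-1}$ and (\ref{u0decay}).

We have $\varrho(-s,-\omega)=-\p_s\wh f(s,\omega)+\wh g(s,\omega)$,
and the Radon transform is injective.
So there is $\omega_0$ with $\varrho(\cdot,\omega_0)\not\equiv0$.
This function has compact support and the Abel transform is injective,
hence $G(\cdot,\omega_0)\not\equiv0$.
Since $G$ vanishes for $s\le-k$ and tends to zero as $s\to\infty$,
we have $\p_sG(s_0,\omega_0)>0$ for some $s_0>-k$.
The lemma follows by continuity, with $\sigma_0=s_0+k$.
\end{pf}

\section{A priori estimate}

The following lemma is the key to the paper.
It bounds $L$ by the $L^1$ norm across the light cones.

\begin{lem}[Basic estimate]
\label{lem:basic}
Let $n\ge4$ and $0<T\le t$. Let $\psi\ge0$ be a Borel function on $[0,T]$,
and put $\Psi(y,\tau)=\psi(\tau-|y|)\one_{\{|y|\le\tau\le T\}}$.
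Then, for all $x\in\R^n$,
\begin{equation}
\label{basic}
L(\Psi)(x,t)\le Ct\Big(\frac Tt\Big)^d\int_0^T\psi(\beta)d\beta,
\end{equation}
where $C$ depends only on $n$.
\end{lem}
\begin{pf}
Write $x=re$ with $r\ge0$, $|e|=1$, and $\xi=\xi_1e+\xi'$ with $\xi'\perp e$.
For fixed $\xi\ne0$ with $|\xi|\le1$, put
\[
y(\rho)=x+\rho\xi,\qquad\beta(\rho)=t-\rho-|y(\rho)|.
\]
The function $\beta$ is Lipschitz and nonincreasing, and
$-\beta'=1+\xi\cdot y/|y|$ wherever $y\ne0$.
So $I(\xi)=\{\rho\in[t-T,t]:\beta(\rho)\ge0\}$ is an interval.
Let $\Omega$ be the set of those $\xi$ for which $I(\xi)$ is not empty.
If $-\beta'\ge\nu(\xi)$ almost everywhere on $I(\xi)$,
the change of variables $\rho\mapsto\beta$ in (\ref{L}) gives
\[
L(\Psi)(x,t)\le t\int_\Omega\frac{d\mu(\xi)}{\nu(\xi)}\int_0^T\psi(\beta)d\beta.
\]
Put $\delta=T/t$. It suffices to find $\nu$ with $\int_\Omega\nu^{-1}d\mu\le C\delta^d$.

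\smallskip
\noindent(i) The case $\delta\ge1/8$.

The function $|y(\rho)|$ is convex, and its right derivative at $\rho=0$ is at least $\xi_1$.
So we may take $\nu=1+\xi_1$.
The distribution of $\xi_1$ under $\mu$ has the density $c(1-z^2)^{m-1}$ on $[-1,1]$. Hence
\[
\int\frac{d\mu(\xi)}{1+\xi_1}=c\int_{-1}^1(1-z)^{m-1}(1+z)^{m-2}dz<\infty,
\]
because $m\ge2$.

\smallskip
In the remaining cases we use that $|y(\rho)|\le t-\rho\le T$ for $\rho\in I(\xi)$.
This gives $|x+t\xi|\le2T$, that is,
\begin{equation}
\label{Omega}
\Omega\subset\{\xi:\ |\xi+x/t|\le2\delta\}.
\end{equation}

\noindent(ii) The case $\delta<1/8$ and $r\le t/2$.

By (\ref{Omega}), $|\xi|\le3/4$ on $\Omega$.
So we may take $\nu=1/4$, and $\mu(\Omega)\le C\delta^d$.

\smallskip
\noindent(iii) The case $\delta<1/8$ and $r>t/2$.

The quantity $|\xi|^2|y|^2-(\xi\cdot y)^2$ does not depend on $\rho$, and it equals $r^2|\xi'|^2$.
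Since $1+z\ge(1-z^2)/2$ for all $z$ and $|\xi|\le1$, we have on $I(\xi)$
\[
-\beta'\ge\frac{|\xi|^2|y|^2-(\xi\cdot y)^2}{2|y|^2}
\ge\frac{r^2|\xi'|^2}{2T^2}\ge\frac{|\xi'|^2}{8\delta^2}=:\nu(\xi).
\]
By (\ref{Omega}), $|\xi'|\le2\delta<1/4$ on $\Omega$, and $\xi_1$ lies in an interval of length $4\delta$.
If $n$ is odd, the image of $\mu|_\Omega$ under $\xi\mapsto\xi'$ is at most $Cd\xi'$.
If $n$ is even, it is at most $C\delta^{1/2}d\xi'$,
because the integral of $(1-|\xi'|^2-\xi_1^2)^{-1/2}$ in $\xi_1$
over such an interval is at most $C\delta^{1/2}$.
As $\xi'$ runs over a space of dimension $n-1\ge3$, we obtain in both cases
\[
\int_\Omega\frac{d\mu}{\nu}\le C\delta^{d-(n-1)}\int_{|\xi'|\le2\delta}\frac{\delta^2}{|\xi'|^2}d\xi'
\le C\delta^d.
\]
This completes the proof.
\end{pf}

\begin{lem}
\label{lem:apriori}
Let $0<\alpha<d$. Then, at every point $(x,t)\in\Gamma$ with $t>0$,
\begin{eqnarray}
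\label{ap1}
L\big(t^{-\alpha}(1+\sigma)^{-b}\big)&\le&Ct^{1-\alpha}\qquad\mbox{if}\ b>1,\\
\label{ap2}
L\big(t^{-\alpha-1+b}\sigma^{-b}\big)&\le&Ct^{1-\alpha}\qquad\mbox{if}\ 0\le b<1,\\
\label{ap3}
L\big(t^{-\alpha-1}\one_{\{t\le T\}}\big)&\le&Ct^{1-\alpha}(T/t)^{d-\alpha}\qquad\mbox{if}\ 0<T\le t.
\end{eqnarray}
\end{lem}
\begin{pf}
Let $T_j=2^{-j}t$ for $j\ge0$.
In the slab $T_j/2<\tau\le T_j$, each of the first two integrands is at most
$CT_j^{-\alpha}\psi_j(\tau-|y|)$ with $\int_0^{T_j}\psi_j\le C$.
Indeed, we take $\psi_j(\beta)=(1+\beta)^{-b}$ and $\psi_j(\beta)=T_j^{b-1}\beta^{-b}$, respectively.
By (\ref{basic}), this slab contributes at most $Ct^{1-\alpha}2^{-j(d-\alpha)}$,
which is summable in $j$.
For (\ref{ap3}), argue in the same way with $T_j=2^{-j}T$ and $\psi_j=T_j^{-1}$.
\end{pf}

\section{Global existence}

We use the iteration in a weighted $L^\infty$ space introduced by John \cite{J79}.
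At $p=p_0(n)$ the weight in \cite{TW14} is comparable to $t^{(n-1)/2}(1+\sigma)^{1/p}$,
and a logarithm arises from the integral of $(1+\sigma)^{-1}$.
Lemma \ref{lem:apriori} allows us to use the larger weight $t^{(n-1)/2+1/p}=t^{2/(p-1)}$.

For $1<p\le p_0(n)$ we put $\alpha=(n-1)p/2$ and $\gamma=\gamma(p,n)\ge0$. Then
\begin{equation}
\label{exponent}
1<\alpha<d,\qquad p(1-\alpha)=-\alpha-1+\frac\gamma2.
\end{equation}
The inequality $\alpha<d$ holds because $p<2$ for odd $n\ge5$, and $p\le2$ for even $n\ge4$.

\begin{prop}
\label{prop:lower}
Let $1<p\le p_0(n)$. Assume that $|F(s)|\le A|s|^p$ for $|s|\le1$, and that
\begin{equation}
\label{vbound}
|v|\le C_0\e t^{-(n-1)/2}(1+\sigma)^{-3/2}\quad\mbox{in}\ \Gamma.
\end{equation}
Then there are $\e_0,c_1,C_1>0$ with the following property.
If $0<\e\le\e_0$ and $\e^{p(p-1)}T^{\gamma/2}\le c_1$,
then {\rm(\ref{U})} has a continuous solution for $k\le t\le T$, and
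\begin{equation}
\label{Ubound}
|U|\le C_1\e^pt^{1-\alpha}.
\end{equation}
\end{prop}
\begin{pf}
Suppose that $U_j$ satisfies (\ref{Ubound}) for $k\le t\le T$,
with $C_1$ to be chosen. For small $\e$ we have $|v+U_j|\le1$. Hence, by (\ref{exponent}),
\[
|F(v+U_j)|\le2^pA\left\{C_0^p\e^pt^{-\alpha}(1+\sigma)^{-3p/2}
+C_1^p\e^{p^2}T^{\gamma/2}t^{-\alpha-1}\right\}.
\]
Now (\ref{ap1}), and (\ref{ap2}) with $b=0$, give
\[
|U_{j+1}|\le C_2\e^p\left\{1+C_1^p\e^{p(p-1)}T^{\gamma/2}\right\}t^{1-\alpha},
\]
where $C_2$ does not depend on $C_1$, $\e$ or $T$.
Choose $C_1=2C_2$ and $c_1=C_1^{-p}$.
Then all the iterates satisfy (\ref{Ubound}), and Lemma \ref{lem:local} (ii) applies.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:global}.]
By Lemma \ref{lem:decay}, (\ref{vbound}) holds for (\ref{IE0}) if $n\ge4$,
and for (\ref{IE1}) if $n\ge5$ and $\e$ is small.
For $p=p_0(n)$ we have $\gamma=0$ and $\alpha-1=2/(p-1)$.
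So the condition in Proposition \ref{prop:lower} does not involve $T$,
and (\ref{Ubound}) is (\ref{decay}).
\end{pf}

\begin{rem}
{\rm
Proposition \ref{prop:lower} and Theorem \ref{thm:global} give all the lower bounds
in the first two rows of the table in Section 2.
For the third row with $p\ne2$ there is an additional term, since
$|v_1|\le C\e^pt^{-3/2}(1+\sigma)^{-1/2}$.
If $p<2$, (\ref{ap2}) gives $L(|v_1|^p)\le C\e^{p^2}T^{1-p/2}t^{1-\alpha}$,
and $1-p/2\le\gamma/2$. So the proof goes through after adjusting the constants.
If $p>2$, then $|v_1|^p\le C\e^2t^{-3}(1+\sigma)^{-p/2}$ is covered by (\ref{ap1}),
and the proof for the exponent $2$ applies.
}
\end{rem}

\section{The self-similar problem in four dimensions}

In Sections 6, 7 and 8 we take $n=4$, so that $d=7/2$.
Problem (\ref{limit}) describes solutions of the form $t^{-2}w(x/t)$.
It plays the role of the limiting problem in Lindblad's rescaling method \cite{L90}.

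\begin{lem}
\label{lem:K}
{\rm(i)} For a bounded Borel function $h$ on $B$,
\begin{equation}
\label{LK}
L\big(t^{-4}h(x/t)\one_\Gamma\big)=t^{-2}K(h)(x/t)\quad\mbox{in}\ \Gamma.
\end{equation}
{\rm(ii)} The kernel $E$ is continuous off the diagonal of $B\times B$, and
\begin{equation}
\label{Ebound}
0\le E(x,z)\le C|x-z|^{-2},\qquad E(x,z)\ge c\quad\mbox{if}\ |x|\le1/2.
\end{equation}
{\rm(iii)} The function $\Phi_\rho(x)=\int_{|z|=\rho}E(x,z)dS_z$
is bounded for $(x,\rho)\in B\times(0,1]$, and continuous on $B\times[1/2,1]$.
\end{lem}
\begin{pf}
By scaling it suffices to prove (\ref{LK}) at $t=1$.
With $h$ extended by zero, the left-hand side is
\[
\frac1{4\pi^2}\int_{|\xi|<1}\frac{d\xi}{\sqrt{1-|\xi|^2}}
\int_0^1\frac{\rho}{(1-\rho)^4}\,h\Big(\frac{x+\rho\xi}{1-\rho}\Big)d\rho.
\]
Put $\eta=(1-\rho)/\rho$ and $z=(x+\rho\xi)/(1-\rho)$. Then $\xi=\eta(z-x)-x$, $d\xi=\eta^4dz$,
and $\rho(1-\rho)^{-4}d\rho$ becomes $(1+\eta)\eta^{-4}d\eta$. This gives (i).

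For (ii), put $\ell=|z-x|$, $a=x\cdot(z-x)/\ell$ and $D=(1-|x|^2+a^2)^{1/2}$.
Note that $D>0$, since $a<0$ when $|x|=1$.
With $\zeta=\eta\ell$ we have $1-|\eta(z-x)-x|^2=D^2-(\zeta-a)^2$. Hence
\[
4\pi^2E(x,z)=\int_0^{a+D}\frac{\ell^{-1}+\zeta\ell^{-2}}{\sqrt{D^2-(\zeta-a)^2}}d\zeta
=\frac{\varphi}{\ell}+\frac{a\varphi+\sqrt{1-|x|^2}}{\ell^2},
\]
where $\varphi=\arccos(-a/D)\in[0,\pi]$. Both terms are nonnegative.
This proves the continuity and the upper bound.
If $|x|\le1/2$, then $|a|/D\le1/2$ and so $\varphi\ge\pi/3$, which gives the lower bound.

Finally, the part of the sphere $|z|=\rho$ within distance $\delta$ of $x$ has measure $O(\delta^3)$.
By (\ref{Ebound}) and a dyadic decomposition, it contributes $O(\delta)$ to $\Phi_\rho(x)$,
uniformly in $x$ and $\rho$. Together with (ii), this proves (iii).
\end{pf}

The next lemma says that, beyond $\Lambda$, the iterates diverge uniformly on a ball.
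It is an analogue of the complete blow-up beyond the extremal parameter
known for semilinear elliptic and heat equations; see \cite{BCMR96}.
The truncation in the proof is that of Brezis and Kato \cite{BK79}.

\begin{lem}
\label{lem:Lambda}
We have $0<\Lambda<\infty$.
Define $w_0=0$ and $w_{j+1}=\lambda\Phi+K(w_j^2)$. If $\lambda>\Lambda$, then
\[
\lim_{j\to\infty}\ \inf_{|x|\le1/2}w_j(x)=\infty.
\]
\end{lem}
\begin{pf}
For any $\lambda\ge0$, each $w_j$ is bounded and $w_j\le w_{j+1}$.
If the sequence is uniformly bounded, its limit solves (\ref{limit}).
This is the case when $4\lambda\|\Phi\|_\infty\|K(1)\|_\infty\le1$,
since then $w_j\le2\lambda\|\Phi\|_\infty$ by induction. So $\Lambda>0$.
If $w\ge0$ is a bounded solution, (\ref{Ebound}) shows that $a=\inf_{|x|\le1/2}w$
satisfies $a\ge c\lambda+ca^2$. So $\lambda\le1/(4c^2)$, and $\Lambda<\infty$.

Let $\lambda>\Lambda$, and suppose that $w_\infty=\lim w_j$ belongs to $L^2(B)$.
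For $N>0$ put $q=w_\infty\one_{\{w_\infty>N\}}$, so that $w_j^2\le N^2+qw_j$.
By (\ref{Ebound}) and the Hardy--Littlewood--Sobolev inequality,
$K$ is bounded from $L^{3/2}(B)$ to $L^6(B)$. Hence
\[
\|w_{j+1}\|_{L^6}\le C(\lambda+N^2)+C\|q\|_{L^2}\|w_j\|_{L^6}.
\]
Choose $N$ so that $C\|q\|_{L^2}\le1/2$. Then $\{w_j\}$ is bounded in $L^6(B)$.
Since $|z|^{-2}\in L^{3/2}_{\rm loc}(\R^4)$, H\"older's inequality shows that
$\{K(w_j^2)\}$ is uniformly bounded. This contradicts $\lambda>\Lambda$.
Therefore $\|w_j\|_{L^2}\to\infty$.
By (\ref{Ebound}), $w_{j+1}(x)\ge c\|w_j\|_{L^2}^2$ for $|x|\le1/2$, and the lemma follows.
\end{pf}

\section{Lower bound of the lifespan in four dimensions}

We turn to Theorem \ref{thm:four}.
Replacing $u,f,g$ by $Au,Af,Ag$, we may assume that $A=1$. Put
\[
\kappa=\frac{\|f\|_{L^2}^4}{32\pi^4}>0.
\]
We have to show that $\kappa\e^4\log T_1(\e)\to\Lambda$.
The translation of the time by $k$ does not affect this statement.
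By Lemma \ref{lem:v1}, $v_1=\e^2V$, where for $t>k$
\begin{equation}
\label{V}
V(x,t)=\frac{1}{4\pi^2(t-k)}\int_{|x-y|<t-k}\frac{f(y)^2}{\sqrt{(t-k)^2-|x-y|^2}}dy\ge0.
\end{equation}
Lemma \ref{lem:decay} gives
\begin{equation}
\label{v01}
|v_0|\le C\e t^{-3/2}(1+\sigma)^{-3/2},\qquad
0\le v_1\le C\e^2t^{-3/2}(1+\sigma)^{-1/2}.
\end{equation}
The function $v_1^2$ just fails to be integrable in $\sigma$.
This is the source of the blow-up, and the next lemma computes its effect.

\begin{lem}
\label{lem:source}
For every $Z>0$,
\[
t^2L(v_1^2)(x,t)-\kappa\e^4(\log t)\Phi(x/t)\to0\quad\mbox{as}\ \e\to+0,
\]
uniformly for $(x,t)\in\Gamma$ with $k\le t\le\exp(Z\e^{-4})$.
\end{lem}
\begin{pf}
Let $\sigma\ge4k$ and $|y|\le k$. Then $t-k-|x-y|$ lies between $\sigma-2k$ and $\sigma$,
and $t-k+|x-y|=2t-\sigma+O(1)$. So (\ref{V}) gives
\[
V^2=\frac{2\kappa}{t^2\sigma(2t-\sigma)}\left(1+O(\sigma^{-1})\right).
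\]
For $\sigma\le4k$ we use (\ref{v01}). It follows that, in all of $\Gamma$,
\[
\left|V^2-\kappa t^{-3}(1+\sigma)^{-1}\right|\le Ct^{-3}(1+\sigma)^{-2}+Ct^{-4}.
\]
By (\ref{ap1}) and (\ref{ap2}) with $\alpha=3$,
\begin{equation}
\label{V2}
L(V^2)=\kappa L\big(t^{-3}(1+\sigma)^{-1}\big)+O(t^{-2}).
\end{equation}

Fix $(x,t)$ with $t\ge k$, and let $h_t(z)=(t^{-1}+1-|z|)^{-1}$ on $B$.
With $\beta=\tau-|y|$ we have $\tau^{-4}h_t(y/\tau)=\tau^{-3}(\tau/t+\beta)^{-1}$.
In the slab $2^{-j-1}t<\tau\le2^{-j}t$,
\[
0\le\frac1{\tau/t+\beta}-\frac1{1+\beta}\le\frac1{2^{-j-1}+\beta}-\frac1{1+\beta},
\]
and the integral of the right-hand side over $\beta>0$ is $(j+1)\log2$.
Hence (\ref{basic}) and (\ref{LK}) yield
\[
\left|t^2L\big(t^{-3}(1+\sigma)^{-1}\big)(x,t)-K(h_t)(x/t)\right|
\le C\sum_{j\ge0}(j+1)2^{-j/2}\le C.
\]
Next,
\[
K(h_t)=\int_0^1\frac{\Phi_\rho\,d\rho}{t^{-1}+1-\rho}.
\]
The measure $d\rho/(t^{-1}+1-\rho)$ has total mass $\log(1+t)$,
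and its mass outside any neighborhood of $\rho=1$ stays bounded.
By Lemma \ref{lem:K} (iii), $K(h_t)/\log t\to\Phi$ uniformly on $B$ as $t\to\infty$.
Combining this with (\ref{V2}), we find for each $\delta>0$ a constant $C_\delta$ such that
\[
\left|t^2L(V^2)-\kappa(\log t)\Phi(x/t)\right|\le\delta\log t+C_\delta\quad\mbox{for}\ t\ge k.
\]
Multiplying by $\e^4$, we obtain the lemma.
\end{pf}

\begin{prop}
\label{prop:lower4}
We have $\d\liminf_{\e\to+0}\kappa\e^4\log T_1(\e)\ge\Lambda$.
\end{prop}
\begin{pf}
Let $0<\lambda<\Lambda$ and $T=\exp(\lambda/(\kappa\e^4))$.
Choose $\lambda_1>\lambda$ for which (\ref{limit}) has a bounded solution $w\ge0$.
Put $\vartheta=\lambda/\lambda_1<1$, fix $\delta>0$ with
$\delta\|K(1)\|_\infty\le(1-\vartheta)/2$, and set $W=\vartheta w+\delta$.
By convexity, $W^2\le\vartheta w^2+\delta^2/(1-\vartheta)$. Hence
\begin{equation}
\label{super}
\lambda\Phi+K(W^2)\le\vartheta\{\lambda_1\Phi+K(w^2)\}+\frac\delta2=W-\frac\delta2.
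\end{equation}

We claim that, for small $\e$, all the Picard iterates satisfy
$0\le U_j\le t^{-2}W(x/t)$ in $\Gamma\cap\{t\le T\}$.
If this holds for $U_j$, then (\ref{v01}) gives
\[
(v+U_j)^2\le v_1^2+t^{-4}W(x/t)^2+C\e^2t^{-3}(1+\sigma)^{-2}+C\e t^{-7/2}\sigma^{-1/2}.
\]
Apply Lemma \ref{lem:source} to the first term, (\ref{LK}) to the second,
and (\ref{ap1}), (\ref{ap2}) with $\alpha=3$ to the others.
Since $\kappa\e^4\log t\le\lambda$, we obtain
\[
0\le t^2U_{j+1}\le\{\lambda\Phi+K(W^2)\}(x/t)+o(1)\quad\mbox{as}\ \e\to+0,
\]
where $o(1)$ is uniform in $j$ and $(x,t)$. By (\ref{super}) the claim follows.
So the solution exists up to the time $T$ by Lemma \ref{lem:local} (ii).
\end{pf}

\section{Upper bound of the lifespan in four dimensions}

We begin with a blow-up criterion which holds for every $n\ge4$.
For $R>0$ and $0<\delta\le1/2$, consider the backward cone
\[
D_{R,\delta}=\{(x,t):\ t\ge R,\ |x|\le(1+\delta)R-t\}.
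\]
It is contained in $\{R\le t\le3R/2,\ |x|\le\delta t\}$.

\begin{lem}
\label{lem:ode}
Let $F(s)\ge A|s|^p$ on $\R$ with $A>0$ and $p>1$.
There is $N_0=N_0(n,p,A,\delta)$ such that, for $R\ge k$,
no continuous solution of {\rm(\ref{U})} on $\R^n\times[k,2R]$ satisfies
\[
U\ge N_0R^{-2/(p-1)}\quad\mbox{and}\quad v\ge-U/2\quad\mbox{in}\ D_{R,\delta}.
\]
\end{lem}
\begin{pf}
Suppose that there is such a solution. Then $u\ge U/2$ in $D_{R,\delta}$.
For $1\le t\le1+\delta$, let $y(t)$ be the minimum of $R^{2/(p-1)}U$
over the section of $D_{R,\delta}$ at the time $Rt$.
This is a continuous function, and $y\ge N_0$.
Since $F\ge0$ and $\mu$ is a probability measure on the closed unit ball, (\ref{L}) gives
\[
y(t)\ge\frac{2^{-p}A}{2m-1}\int_1^t(t-\tau)y(\tau)^pd\tau.
\]
Averaging the two lower bounds, we get
\[
y(t)\ge Y(t):=\frac{N_0}2+A'\int_1^t(t-\tau)y(\tau)^pd\tau,\qquad A'=\frac{2^{-p-1}A}{2m-1}.
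\]
Thus $Y''\ge A'Y^p$, $Y(1)=N_0/2$ and $Y'(1)=0$, so that
\[
(Y')^2\ge\frac{2A'}{p+1}\left\{Y^{p+1}-(N_0/2)^{p+1}\right\}.
\]
Integration yields $\delta\le CN_0^{-(p-1)/2}$ with $C=C(n,p,A)$, which is false for large $N_0$.
\end{pf}

\begin{prop}
\label{prop:upper4}
We have $\d\limsup_{\e\to+0}\kappa\e^4\log T_1(\e)\le\Lambda$.
\end{prop}
\begin{pf}
Let $\lambda>\Lambda$ and $R=\exp(\lambda/(\kappa\e^4))$.
Suppose that the solution exists on $[k,2R]$ for a sequence of $\e$ tending to zero.
All limits below are taken along this sequence.
Since $v_1\ge0$ and $U=L(u^2)\ge0$,
\[
u^2\ge(1-\e)(v_1+U)^2-\e^{-1}v_0^2\ge(1-\e)(v_1^2+U^2)-\e^{-1}v_0^2.
\]
By (\ref{v01}) and (\ref{ap1}), it follows that
\begin{equation}
\label{frame}
U\ge(1-\e)\{L(v_1^2)+L(U^2)\}-C\e t^{-2}.
\end{equation}

Let $w_j$ be the iterates of Lemma \ref{lem:Lambda}.
We claim that, for every $j\ge0$ and every $\eta\in(0,1)$,
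\begin{equation}
\label{claim}
t^2U(x,t)\ge w_j(x/t)-o(1)\quad\mbox{uniformly in}\ \Gamma\cap\{\eta R\le t\le2R\}.
\end{equation}
This is clear for $j=0$. Assume it for some $j$ and all $\eta$, and let $0<\eta'<\eta$.
As $U\ge0$ and $w_j$ is bounded, we have
$U^2\ge t^{-4}\{w_j(x/t)^2-o(1)\}$ in $\Gamma\cap\{\eta'R\le t\le2R\}$.
By (\ref{LK}), and by (\ref{ap3}) with $\alpha=3$ and $T=\eta'R$, we get for $\eta R\le t\le2R$
\[
t^2L(U^2)\ge K(w_j^2)(x/t)-C\|w_j\|_\infty^2(\eta'/\eta)^{1/2}-o(1).
\]
In the same range $\kappa\e^4\log t\to\lambda$ uniformly,
so Lemma \ref{lem:source} gives $t^2L(v_1^2)=\lambda\Phi(x/t)+o(1)$.
Insert these two facts into (\ref{frame}), let $\e\to0$, and then let $\eta'\to0$.
This proves (\ref{claim}) for $j+1$.

Let $N_0$ be the constant of Lemma \ref{lem:ode} for $p=2$, $A=1$ and $\delta=1/2$.
By Lemma \ref{lem:Lambda} we can fix $j$ such that $w_j\ge4N_0+1$ for $|x|\le1/2$.
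Then (\ref{claim}) gives $U\ge N_0R^{-2}$ in $D_{R,1/2}$ for small $\e$.
In this set, $v\ge v_0\ge-C\e R^{-3}\ge-U/2$ for small $\e$ by (\ref{v01}).
This contradicts Lemma \ref{lem:ode}.
Hence $T_1(\e)\le2R$ for all small $\e$, and the proposition follows.
\end{pf}

Lemma \ref{lem:Lambda} and Propositions \ref{prop:lower4} and \ref{prop:upper4}
prove Theorem \ref{thm:four}.

\section{Upper bound of the lifespan for the subcritical case}

In this section $n\ge4$ is arbitrary, and we prove both parts of Theorem \ref{thm:blowup}.
Let $S$ be the set in Lemma \ref{lem:positive}.

\begin{lem}
\label{lem:cross}
There are $\delta\in(0,1/8)$ and $c,t_1>0$ such that
$L(\one_S)(x,t)\ge ct$ for $t\ge t_1$ and $|x|\le\delta t$.
\end{lem}
\begin{pf}
The set
\[
\Xi=\{\xi:\ 1/2\le|\xi|\le1,\ |\xi/|\xi|-\omega_0|\le\delta_0/2\}
\]
has positive $\mu$-measure. Take $\delta=\min\{1/10,\delta_0/24\}$.
For $\xi\in\Xi$ and $|x|\le\delta t$, the function $\beta(\rho)=t-\rho-|x+\rho\xi|$ satisfies
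\[
\beta(t/3)\ge(1/3-\delta)t,\qquad\beta(3t/4)\le(\delta-1/8)t<0,\qquad|\beta'|\le2.
\]
So, for large $t$, we have $|\beta(\rho)-\sigma_0|\le\delta_0$
on a subset of $[t/3,3t/4]$ of measure at least $\delta_0$.
For these $\rho$ we have $|\rho\xi|\ge t/6$,
so the directions of $x+\rho\xi$ and $\xi$ differ by at most $12\delta\le\delta_0/2$.
Also $t-\rho\ge t/4\ge t_0$ for large $t$. Hence $(x+\rho\xi,t-\rho)\in S$, and
$(2m-1)L(\one_S)(x,t)\ge\mu(\Xi)\delta_0t/3$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:blowup}.]
Let $\alpha$ and $\gamma$ be as in Section 5.
Since $F\ge0$, we have $U\ge0$.
By Lemma \ref{lem:positive}, (\ref{v1decay}) and (\ref{H}),
there is $c_2>0$ such that $u\ge v\ge c_2\e t^{-(n-1)/2}$ in $S$ for all small $\e$.
Moreover,
\begin{equation}
\label{vminus}
v\ge-C\e t^{-(n-1)/2}(1+\sigma)^{-3/2}\quad\mbox{in}\ \Gamma.
\end{equation}
This follows from Lemma \ref{lem:decay}, together with the fact that
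$v_1\ge0$ for $n=4$ by Lemma \ref{lem:v1}.

Let $R\ge\max\{k,t_1\}$, and suppose that the solution exists on $[k,2R]$. Put
\[
s_R=c_2\e(2R)^{-(n-1)/2},\qquad A_R=s_R^{-p}\inf_{s\ge s_R}F(s)\ge A,\qquad
X=\e^{p(p-1)}R^{\gamma/2}.
\]
Then $F(u)\ge A_Rs_R^p$ in $S\cap\{t\le2R\}$.
With $\delta$ from Lemma \ref{lem:cross}, we obtain
\begin{equation}
\label{Ulower}
U\ge cA_R\e^pR^{1-\alpha}=cA_RX^{1/(p-1)}R^{-2/(p-1)}\quad\mbox{in}\ D_{R,\delta}.
\end{equation}
In the same set, (\ref{vminus}) and the identity $\gamma/(2p)=1/p+(n+1)/2-\alpha$ give
\begin{equation}
\label{ratio}
-\frac vU\le C\e^{1-p}R^{\alpha-(n+4)/2}=CX^{-1/p}R^{1/p-3/2}\le CX^{-1/p}R^{-1/2}.
\end{equation}

In case (i) we have $\gamma>0$.
Choose $R$ so that $X$ equals a large constant independent of $\e$.
Then $R\ge\max\{k,t_1\}$ for small $\e$, and (\ref{Ulower}) and (\ref{ratio})
contradict Lemma \ref{lem:ode}. Hence $T(\e)\le2R=C\e^{-2p(p-1)/\gamma}$.

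In case (ii) we have $\gamma=0$, so $X$ does not depend on $R$. Fix a small $\e$.
The assumptions $F(s)\ge A|s|^p$ and $F(s)/|s|^p\to\infty$ as $s\to0$
imply that $A_R\to\infty$ as $R\to\infty$.
So (\ref{Ulower}) and (\ref{ratio}) contradict Lemma \ref{lem:ode} for large $R$,
and $T(\e)<\infty$.
\end{pf}

\begin{rem}
{\rm
The derivation of (\ref{Ulower}) applies also to the global solutions of Theorem \ref{thm:global}
with $F(s)=|s|^{p_0(n)}$. It shows that (\ref{decay}) is optimal both in $\e$ and in $t$.
}
\end{rem}

\end{document}
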